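\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,tikz,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\crit}{crit}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\title{Sweeping fold arcs, with a short route to crown maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Williams characterized when a fold arc of a Morse 2-function can be moved across a disk in the base. He applied this to deform any indefinite Morse 2-function from a 4-manifold to the 2-sphere until its critical set is connected and maps injectively. This paper proves the characterization directly, with one formula for each direction, and then gives a simpler proof of the deformation theorem. The new algorithm braids the critical image and removes the strands one at a time, using flips, cusp merges and movements of folds that exist by general position.
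\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Auroux, Donaldson and Katzarkov \cite{ADK}, generic maps to surfaces have been a standard way to draw 4-manifolds. Such a map is usually modified by redrawing its critical image, so one has to know which redrawings come from homotopies. The central result of Williams's paper \cite{W} is a necessary and sufficient condition for moving a fold arc across a disk \cite[Theorem 2.4]{W}. Its main application is an algorithm that makes the critical set of a map to $S^2$ connected and its image embedded \cite[Theorem 3.2]{W}. These are Theorems \ref{criterion} and \ref{crown} below.

The proof of the criterion in \cite{W} is a one-sentence appeal to the corresponding fact about real-valued functions, and no claim is made to improve on that length. Section \ref{sweeps} replaces the appeal by a direct proof of both directions in every dimension. Sufficiency is the classical rearrangement of critical values with a parameter (compare \cite[Theorem 4.1]{M} and \cite[Lemma 2.1]{La}). Necessity follows by flowing a small disk backward through the homotopy.

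The substantial simplification is in Section \ref{simplify}. The first existence proof for these maps \cite{W1} depended on contact geometry. The algorithm in \cite{W} depends on a catalog of Reidemeister-type moves, on first raising all fiber genera to at least 2, and on arranging for certain vanishing cycles to match. Baykur and Saeki \cite[Theorem 1.1]{BS} avoid vanishing cycles by using only moves that can always be realized. Their algorithm introduces Lefschetz singularities and uses ten kinds of moves, including a composite called criss-cross braiding. Saeki's version for all even dimensions \cite{S} avoids Lefschetz singularities and retains the composite moves. The proof here needs none of these devices. Apart from the flip and the cusp merge, it uses only Proposition \ref{push}, which is a dimension count.

Several ingredients are borrowed. Restricting to moves that can always be realized, and starting by braiding the critical image, are ideas of \cite{BS}; the braiding goes back to Alexander \cite{A}. Lemma \ref{basin} is the flip-and-slip of \cite{B,Le} together with its variant for a loop, which is also used in \cite{W,S}. What appears to be new is Lemma \ref{cusps}: one extra step of Alexander's algorithm puts cusps on any edge of the lowest region without adding crossings. With those cusps, all crossings on that region can be removed at once (Lemma \ref{peel}).

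\begin{df}
A \emph{Morse 2-function} is a smooth map $f$ from a closed $n$-manifold $M$ to a surface $B$ whose critical points are \emph{folds} and \emph{cusps}, with local models
\[(s,u,v)\mapsto(s,-|u|^2+|v|^2),\qquad (s,x,u,v)\mapsto(s,x^3-3sx-|u|^2+|v|^2),\]
and whose critical image has no multiple points other than transverse crossings of two folds. It is \emph{indefinite} if the quadratic form at every fold is indefinite. All Morse 2-functions in this paper are indefinite.
\end{df}

When $n=4$ and $M$, $B$ are oriented, each fold arc has a \emph{lower} and a \emph{higher} side. The fiber on the higher side is obtained from the fiber on the lower side by replacing two disks with a tube. Cusps point toward the lower side.

Here is the movement to be studied. Take coordinates $(s,h)$ on an open subset of $B$, and use the same letters for their composites with $f$. Let $\varphi\subset M$ be an arc of folds mapping diffeomorphically onto $[-1,1]\times\{0\}$. Let $a\colon\R\to[0,\infty)$ be smooth and positive exactly on $(-1,1)$, and suppose the coordinates cover the lune
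\[\Delta=\{(s,h): |s|\le1,\ 0\le h\le a(s)\}.\]
(The corners of $\Delta$ are flat so that the moved arc will be smooth.) As is generically the case, each vertical segment $\{s=\text{const}\}$ of $\Delta$ is assumed to contain finitely many critical values.

A \emph{sweep} of $\varphi$ across $\Delta$ is a smooth homotopy $f_t$, $t\in I=[0,1]$, with $f_0=f$, through maps with only folds and cusps, during which the critical set moves by an isotopy as follows. The point of $\varphi$ over $(s,0)$ has image $(s,ta(s))$ at time $t$, and every other critical point keeps its image. After a small perturbation, a sweep between Morse 2-functions is a finite sequence of the \emph{2-parameter crossings} of \cite{GK}. These are the moments at which a fold image passes a tangency, a crossing or a cusp.

\section{Existence of sweeps}\label{sweeps}

A Riemannian metric on $M$ determines the horizontal distribution $(\ker df)^\perp$ on the set of regular points. Call the horizontal lifts of vertical segments \emph{flow lines}. They are the gradient lines of $h$ on the slices $\{s=\text{const}\}$, reparameterized by $h$. Each point of $\varphi$ is a nondegenerate critical point of $h$ on its slice, so it has an ascending and a descending manifold.

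\begin{df}
Among the points over regular values in $\Delta$, let $Z$ consist of those whose flow line over $\Delta$ runs into $\varphi$. Let $Y$ consist of those whose flow line over $\Delta$ runs, upward or downward, into $\crit f\setminus\varphi$. The \emph{disjointness condition} of \cite{W} is that $Y$ and $Z$ are bounded away from each other for some metric.

A metric is \emph{clear at $s$} if every flow line ascending from the point of $\varphi$ over $(s,0)$ passes height $a(s)$ without running into a critical point. It is \emph{clear} if this holds for all $s\in[-1,1]$.
\end{df}

Being clear at $s$ is an open condition on $s$ and on the metric, because local ascending manifolds vary continuously and the rest of each line is a compact arc of regular points.

Flow lines can also be prescribed. Given a smooth lift of $\partial_h$ along a closed submanifold of the set of regular points, requiring it to be orthogonal to $\ker df$ is a convex condition on the metric that can be met locally. A partition of unity meets it globally, without changing the metric near a closed set where it already holds.

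\begin{thm}\label{criterion}
In any dimension $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a sweep of $\varphi$ across $\Delta$.
\item[(b)] The disjointness condition holds.
\item[(c)] There is a clear metric.
\end{enumerate}
\end{thm}

\begin{proof}
(b)$\Rightarrow$(c). A flow line over $\Delta$ from $\varphi$ to another critical point contains a point over a regular value, and that point lies in $Y\cap Z$.

\smallskip
(c)$\Rightarrow$(a) and (b). Let $E=\{|s|\le1,\ -\eps\le h\le a(s)+\eps\}$, and let $K\subset f^{-1}(E)$ be the union of the ascending and descending disks of the points of $\varphi$. For small $\eps>0$, the set $K$ is compact and meets $\crit f$ only in $\varphi$. The points of $\varphi$ are hyperbolic zeros of the gradients on the slices. So the flow lines outside $K$ that start at height $-\eps$ close to $K$ stay close to $K$ up to the top of $E$, and together with $K$ they fill a neighborhood of $K$ in $f^{-1}(E)$.

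On the level $h=-\eps$, take a bump function with small support that equals 1 near $K$. Extend it to be constant along flow lines, 1 on $K$, and 0 elsewhere. This gives a smooth function $\mu\colon f^{-1}(E)\to[0,1]$ that is constant on flow lines, equals 1 near $K$, and vanishes near all critical points outside $\varphi$. In particular $\mu=1$ on $Z$ and $\mu=0$ on $Y$, which proves (b).

Choose a smooth $\lambda\colon E\to[0,1]$ that equals 1 near $h=0$, vanishes near the top and bottom of $E$, and satisfies $a\,\partial_h\lambda>-1$. This is possible because $\lambda$ has an interval of length $a(s)+\eps$ in which to fall from 1 to 0. Set
\begin{equation}\label{forward}
f_t=\big(s,\ h+t\,a(s)\,\mu\,\lambda(s,h)\big)
\end{equation}
on $f^{-1}(E)$, and $f_t=f$ elsewhere. Along a flow line the second coordinate has derivative $1+t\mu a\,\partial_h\lambda>0$, so regular points remain regular. Near $\varphi$ we have $f_t=f+(0,ta(s))$, and near the other critical points $f_t=f$. This is a sweep.

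\smallskip
(a)$\Rightarrow$(c). Work in $I\times M$ over $|s|\le1$, with $s,h$ now the components of $f_t$, and put $r=h-ta(s)$. The Morse lemma with parameters $(t,s)$ gives coordinates $(t,s,u,v)$ near the track of $\varphi$ in which $r=|v|^2-|u|^2$. Choose $\eps>0$ so small that $D=\{u=0,\ |v|^2\le2\eps\}$ lies in this chart. Let $\kappa\colon[0,\infty)\to[0,1]$ be smooth, with $\kappa(0)=0$ and $\kappa=1$ on $[\eps,\infty)$. The vector field
\begin{equation}\label{backward}
T=\partial_t-\frac{a(s)\,\kappa(r)}{2|v|^2}\,v\cdot\partial_v
\end{equation}
is smooth on $D$ and tangent to it. It satisfies
\begin{equation}\label{ode}
Tt=1,\qquad Ts=0,\qquad Tr=-a(s)\kappa(r).
\end{equation}

Extend $T$ over the region $\{r>\eps\}$ so that (\ref{ode}) still holds. On that region (\ref{ode}) says that $Tt=1$ and $Ts=Th=0$, so by a partition of unity it suffices to find such a field locally. Near $D$ use (\ref{backward}). Near other regular points use the submersion theorem. Near a critical point, choose coordinates on $B$ independent of $t$, and coordinates $(t,p,x)$ on $I\times M$, in which $f_t=(p,g(t,p,x))$. For folds and cusps, the equations $\partial g/\partial x_i=0$ cut out the critical set transversely. Critical points with $r>\eps$ keep their images, so $\partial g/\partial t$ vanishes on that set. Hence $\partial g/\partial t=\sum c_i\,\partial g/\partial x_i$ for some smooth functions $c_i$, and $\partial_t-\sum c_i\partial_{x_i}$ is the required field.

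Now flow $D\cap\{t=1\}$ back to $t=0$. As $t$ decreases, $r$ does not decrease. A trajectory therefore stays in $D$ until $r>\eps$, and from then on it stays in $\{r>\eps\}$ with constant image in $B$. So the flow exists up to $t=0$ and produces an embedded family of disks $W\subset M$, which agrees with $\{u=0\}$ near $\varphi$. By (\ref{ode}), in the coordinates $(s,v)$ carried over from $t=1$,
\[f|_W=\big(s,\Phi_s(|v|^2)\big),\]
where $\Phi_s$ is the time $-1$ map of the equation $\dot r=-a(s)\kappa(r)$. Here $\Phi_s(0)=0$, $\Phi_s'>0$ and $\Phi_s(2\eps)=a(s)+2\eps$. Thus $W\setminus\varphi$ consists of regular points, and the radii of the disks lift the verticals to beyond the top of $\Delta$. Choose a metric that is Euclidean in $(s,u,v)$ near $\varphi$ and makes these radii flow lines. It is clear.
\end{proof}

The next section needs only the following two cases. Call a piece of the critical image \emph{positive} if it is the graph of a function of $s$, smooth away from its cusps, with its higher side above it. The cusps of a positive piece point straight down.

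\begin{prop}\label{push}
Suppose $n=4$ and $\Delta$ lies on the lower side of $\varphi$.
\begin{enumerate}
\item A short subarc of $\varphi$ can be swept along a thin neighborhood of any given vertical of $\Delta$ (a \emph{finger move}).
\item If all other critical points over $\Delta$ belong to positive arcs, then $\varphi$ can be swept across $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
A point of $\varphi$ has index 2 in its 3-dimensional slice, so its ascending manifold consists of two flow lines. Over a single vertical, we can continue the two local ascending lines to disjoint lifts that avoid $\crit f$. Over regular values this is possible because $f$ is a surface bundle there. Just before reaching a critical value, slide the two points within their fibers out of small model balls around the critical points, and then continue past that value. The sliding is possible because the functions in the indefinite models have no local extrema, so their level surfaces have no closed components.

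Prescribing these lifts as flow lines gives a metric that is clear at any finite set of values of $s$, and hence near those values. Theorem \ref{criterion}, applied to a thin lune, proves (1).

For (2), do this at the verticals that contain cusps. Away from them, $h$ is a one-parameter family of Morse functions on 3-manifolds, and all critical points outside $\varphi$ have index 1. A flow line from $\varphi$ up to one of them is an intersection of two 0-spheres in a level surface. This has codimension 2, so it does not occur in a generic one-parameter family of gradients (see \cite[Section 1]{La}). A small perturbation of the metric is therefore clear at all $s$, and Theorem \ref{criterion} applies.
\end{proof}

\section{Simplifying a map to the 2-sphere one strand at a time}\label{simplify}

From here on $M$ is a closed, connected, oriented 4-manifold and $B=S^2$. The \emph{diagram} of $f$ is its critical image, oriented so that the higher side is on the left. A \emph{face} is a component of its complement, and the \emph{corners} of a face are the crossings on its boundary. Isotopies of the diagram are realized by composing $f$ with isotopies of $S^2$.

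\begin{df}
An \emph{equivalence} is a homotopy made of births, merges, flips and 2-parameter crossings, all indefinite, together with isotopies. A \emph{crown map} is an indefinite Morse 2-function $M\to S^2$ whose critical set is one circle, on which the map is injective.
\end{df}

Only the following standard facts about these moves are used; see \cite[Section 3]{Le} and \cite[Section 3.1]{BS}.
\begin{itemize}
\item A \emph{birth} can be performed at any regular point. It creates a small embedded circle with two cusps.
\item A \emph{flip} can be performed at any fold point. It creates a small triangle on the higher side, whose vertices are two cusps and one crossing. The face on the lower side gains a corner.
\item If two cusps point into a face with connected fibers, a \emph{cusp merge} can be performed along any embedded arc joining them in that face. It replaces the two cusps by two parallel copies of the arc, with the higher side between them.
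\end{itemize}
These moves, and sweeps toward the lower side, change regular fibers only by adding tubes. Once all regular fibers are connected, they therefore stay connected.

Identify the complement of two regular values, the south and north \emph{poles}, with $(\R/\Z)\times\R$. The coordinate $s$ increases eastward and $h$ increases upward, toward the north pole. Positive arcs then run east. The map is \emph{braided} if its whole diagram is positive. A braided diagram has \emph{depth} $m$ if it is the disjoint union of a \emph{core}, which meets a generic meridian $m$ times, and a possibly empty stack of disjoint embedded circles above the core, each having a cusp.

\begin{thm}\label{crown}
There is an algorithm that produces an equivalence from any indefinite Morse 2-function $f\colon M\to S^2$ to a crown map with connected fibers.
\end{thm}

\begin{proof}
If $f$ has no critical points, its fibers are connected and one birth finishes the job. Otherwise Lemma \ref{braid} makes $f$ braided with connected fibers. Take the whole diagram as the core, and apply Lemma \ref{peel} until the depth is 1.

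The diagram is now a stack of disjoint embedded circles, and all but possibly the lowest have cusps. If there is more than one, turn the lowest inside out by Lemma \ref{basin}(3). It now has cusps pointing into the face below the next circle. Merge one of them with a cusp of that circle. Up to isotopy, this leaves a stack of the same kind with one circle fewer. Repeat until one circle remains.
\end{proof}

Call a face a \emph{basin} if its closure is an embedded disk and it lies on the lower side of its whole boundary. The boundary may contain cusps.

\begin{lemma}[Filling basins]\label{basin}
Each of the following changes comes from an equivalence supported over a neighborhood of the basin.
\begin{enumerate}
\item If a basin has two corners and one of its sides has no cusps, both crossings can be removed by a Reidemeister-II move.
\item If a basin has one corner, its boundary loop can be erased. The two remaining branches at that crossing are joined by a short embedded arc, which carries two more cusps than the loop did.
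\item If a basin has no corners, its boundary can be replaced by a small embedded circle with its higher side inside and with four more cusps.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose coordinates near the basin in which the side without cusps lies on $h=0$ and the other side is a positive arc above it. Extend the first side slightly past both corners, and sweep it just beyond the second by Proposition \ref{push}(2).

For (2), flip the loop at a point that is not separated from the corner by a cusp. The basin now has two corners, and (1) removes them (Figure \ref{loopfig}). In a disk around the old basin, what remains is one embedded arc with two new cusps. An isotopy pulls it back to the old corner.

For (3), flip once and apply (2). What remains is the triangle of the flip, with its crossing replaced by a cusped arc.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,thick]
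\draw (-0.8,0.8)--(0,0) to[out=-45,in=0,looseness=1.5] (0,-1.3) to[out=180,in=-135,looseness=1.5] (0,0)--(0.8,0.8);
\node at (0,-0.75) {$*$};
\draw[thin,->] (1.3,-0.3)--(2.5,-0.3) node[midway,above]{\small flip};
\begin{scope}[xshift=3.8cm]
\draw (-0.8,0.8)--(0,0) to[out=-45,in=45,looseness=1.3] (0,-1)--(-0.6,-1.6) to[out=45,in=135] (0.6,-1.6)--(0,-1) to[out=135,in=-135,looseness=1.3] (0,0)--(0.8,0.8);
\node at (0,-0.5) {$*$};
\end{scope}
\draw[thin,->] (5.1,-0.3)--(6.3,-0.3) node[midway,above]{\small sweep};
\begin{scope}[xshift=7.6cm]
\draw (-0.8,0.8) to[out=-45,in=90] (-0.3,-0.3) to[out=90,in=180] (0,0.1) to[out=0,in=90] (0.3,-0.3) to[out=90,in=-135] (0.8,0.8);
\end{scope}
\end{tikzpicture}
\caption{Filling a basin (marked $*$) with one corner.}\label{loopfig}
\end{figure}

Say that a diagram is in \emph{normal position} if it is positive near every crossing and cusp, its tangencies with meridians at fold points (\emph{turning points}) are nondegenerate, and no two crossings, cusps or turning points share a meridian. The closed arcs running west from one turning point to the next are called \emph{negative}. They are pairwise disjoint, contain no crossings or cusps, and have their lower sides above them. A negative arc is \emph{exposed} if it lies over a proper subinterval of $\R/\Z$ and no point of a negative arc lies directly above it.

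\begin{lemma}[Throwing an arc]\label{throw}
An exposed negative arc $\alpha$ can be replaced by a positive arc that climbs steeply from the east end of $\alpha$, runs east above the whole diagram, and descends steeply to the west end of $\alpha$. At each end where the adjoining positive arc lies above $\alpha$, two cusps appear at the foot of the steep leg. The rest of the diagram and the fiber over the south pole are unchanged.
\end{lemma}

\begin{proof}
By Proposition \ref{push}(2), sweep all of $\alpha$ except two short end pieces upward until it is above the rest of the diagram. Then carry its top across the north pole by an isotopy. The two legs lie in narrow strips of meridians, where the other strands they cross are disjoint positive arcs. An isotopy tilts the legs so that they run east.

At an end where the adjoining positive arc lies below $\alpha$, that arc continues into the leg, and an isotopy straightens out the turning point. At an end where it lies above $\alpha$, the leg crosses it and encloses a small basin with one corner. Fill this basin by Lemma \ref{basin}(2), and make the resulting short arc positive with its two cusps pointing down.
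\end{proof}

\begin{lemma}[Braiding]\label{braid}
The map $f$ is equivalent to a braided map whose regular fibers are connected.
\end{lemma}

\begin{proof}
Take any regular value as the south pole. Put the north pole in the same face, and choose coordinates so that some meridian misses the diagram. Rotating small disks around the crossings and cusps, and then perturbing, gives normal position. All negative arcs lie over subintervals of one interval.

If there are negative arcs, one of them is exposed (this is the ordering argument of \cite{GY}). Indeed, consider those with no negative arc above their west end; the arc reaching farthest west is one of them. Let $\alpha$ be the one whose west end is farthest east. Suppose some negative arc lies above $\alpha$. Since negative arcs are disjoint, the first meridian on which this happens, going east, contains the west end of such an arc. No negative arc lies above that end, which contradicts the choice of $\alpha$.

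Lemma \ref{throw} now removes the negative arcs one at a time. This braids $f$ without changing the fiber over the south pole.

Next, the fiber of a braided map over the north pole is connected. After a small isotopy, $h\circ f$ is a Morse function over an annulus containing the diagram. Its critical points are the horizontal tangencies of the folds, and they have index 1 or 2 because the folds are positive. So $M$ is built from the preimage of a north polar cap by attaching 3-handles and 2-handles, and then gluing in a product $F\times D^2$ along its whole boundary. None of these operations changes the number of components, and $M$ is connected.

Finally, run the braiding procedure again with that north pole as the new south pole. The fiber over the south pole is now connected. Every other regular fiber is reached from it by moving up across positive folds, which only adds tubes.
\end{proof}

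For a nonempty braided diagram, let $R$ be the face containing the south pole. It is a basin. Its \emph{edges} are the components of its boundary with the corners removed.

\begin{lemma}[Adding cusps]\label{cusps}
Suppose $f$ is braided with connected regular fibers, and let $e$ be an edge of $R$. There is an equivalence that adds two cusps to $e$, adds an embedded positive circle with four cusps above the whole diagram, and makes no other change to the diagram.
\end{lemma}

\begin{proof}
Choose a narrow strip of meridians that meets $e$ and contains no crossings or cusps; see Figure \ref{cuspfig}(a). By an isotopy, pull the part of $e$ in this strip across the south pole. It becomes a negative arc that goes the long way around, beneath the whole diagram (b). This arc is exposed, and at both ends the adjoining positive arc lies above it. Throw it by Lemma \ref{throw}. The result is an arch in the strip that crosses each of the other strands twice and has two cusps at each foot (c).

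All four cusps point into the face containing the south pole. Merge the two inner ones along an arc beneath the arch. This restores $e$, now carrying the two outer cusps. It also closes the arch into an oval that has no cusps and has its lower side inside (d).

The bottom of the oval and the lowest strand crossing it bound a basin with two corners. Remove these corners by Lemma \ref{basin}(1), and repeat with each higher strand. The oval then lies above the rest of the diagram and bounds a basin with no corners. By Lemma \ref{basin}(3) it becomes a circle with four cusps and with its higher side inside. An isotopy makes this a positive circle around the north pole (e).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,thick]
\foreach \i/\name in {0/a,1/b,2/c,3/d,4/e}{
\draw[gray] (3.2*\i,0.6)--(3.2*\i+2.6,0.6);
\draw[gray] (3.2*\i,0.95)--(3.2*\i+2.6,0.95);
\node at (3.2*\i+1.3,-1.05) {\small(\name)};}
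\draw (0,0)--(2.6,0);
\node at (1.3,-0.25) {$e$};
\begin{scope}[xshift=3.2cm]
\draw (0,0)--(0.8,0) arc (90:-90:0.2)--(0,-0.4);
\draw (2.6,0)--(1.8,0) arc (90:270:0.2)--(2.6,-0.4);
\end{scope}
\begin{scope}[xshift=6.4cm]
\draw (0,0) to[out=0,in=90] (0.35,-0.3) to[out=90,in=180] (0.55,0) to[out=0,in=90] (0.75,-0.3) to[out=90,in=-95] (0.9,1.2) to[out=85,in=180] (1.3,1.55) to[out=0,in=95] (1.7,1.2) to[out=-85,in=90] (1.85,-0.3) to[out=90,in=180] (2.05,0) to[out=0,in=90] (2.25,-0.3) to[out=90,in=180] (2.6,0);
\draw[dotted] (0.75,-0.3) to[out=-90,in=-90] (1.85,-0.3);
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw (0,0) to[out=0,in=90] (0.35,-0.3) to[out=90,in=180] (0.7,0)--(1.9,0) to[out=0,in=90] (2.25,-0.3) to[out=90,in=180] (2.6,0);
\draw (1.3,0.9) ellipse (0.4 and 0.65);
\end{scope}
\begin{scope}[xshift=12.8cm]
\draw (0,0) to[out=0,in=90] (0.35,-0.3) to[out=90,in=180] (0.7,0)--(1.9,0) to[out=0,in=90] (2.25,-0.3) to[out=90,in=180] (2.6,0);
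\draw (0,1.55) to[out=0,in=90] (0.4,1.25) to[out=90,in=180] (0.7,1.55) to[out=0,in=90] (1,1.25) to[out=90,in=180] (1.3,1.55) to[out=0,in=90] (1.6,1.25) to[out=90,in=180] (1.9,1.55) to[out=0,in=90] (2.2,1.25) to[out=90,in=180] (2.6,1.55);
\end{scope}
\end{tikzpicture}
\caption{Lemma \ref{cusps}, drawn in a strip of meridians. The gray strands do not move. The dotted arc guides the cusp merge.}\label{cuspfig}
\end{figure}

\begin{lemma}[Removing a strand]\label{peel}
A braided map of depth $m\ge2$ with connected regular fibers is equivalent to one of depth $m-1$ with connected regular fibers.
\end{lemma}

\begin{proof}
If $R$ has no corners, push a finger from the second-lowest strand down across the lowest, by Proposition \ref{push}(1). The diagram is still braided of depth $m$. So we may assume that $R$ has corners $x_1,\dots,x_c$ with $c\ge1$. Apply Lemma \ref{cusps} once to each edge of $R$. This only adds cusps to the core and cusped circles to the stack, and now every edge of $R$ has at least two cusps.

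For each $i<c$, merge the two cusps nearest to $x_i$, one on each side of it, along an arc in $R$ running close to $\partial R$. Since each edge has at least two cusps, these arcs can be chosen disjoint. The merges cut $R$ into $c$ basins with disjoint closures and one corner each. Fill all of them by Lemma \ref{basin}(2).

The net effect is to erase $\partial R$, which is the lowest point of the core on each meridian, and to join the two upper branches at each $x_i$ by a short embedded arc with cusps. Make these arcs positive by isotopies. The diagram is again braided, and its core meets a generic meridian $m-1$ times.
\end{proof}

\end{document}
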